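\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\cU}{\mathcal U}
\newcommand{\hS}{\hat S}
\DeclareMathOperator{\map}{map}
\newcommand{\defemph}[1]{\textbf{#1}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The signed EHP sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct the EHP sequence for suspension by the sign representation of $C_2$. If $V=p+q\sigma$ has dimension $n$, with $q>0$ and with $p$ and $q$ not both even, then there is a $2$-complete equivariant fiber sequence
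\[
S^V\to\Omega^\sigma S^{V+\sigma}\to\Omega S^{n\rho+1}.
\]
Outside of the trivial representations of dimension $1$, $3$ and $7$, the hypothesis on $V$ is necessary. We deduce an EHP spectral sequence for the $C_2$-equivariant homotopy groups of spheres, whose input again consists of such groups. We also obtain $2$-complete equivalences $\Omega^\sigma S^{n\rho+\sigma}\simeq\Omega S^{n\rho+1}$ in the Hopf invariant one dimensions.
\end{abstract}

\maketitle

\section{Palindromes and Hopf invariants}

James's Hopf invariant sends a word to the list of its two-letter subwords, in lexicographic order \cite{James}. Now let $C_2$ act on letters by $x\mapsto\bar x$ and on words by $x_1\cdots x_k\mapsto\bar x_k\cdots\bar x_1$. The word $xy\bar y\bar x$ is fixed. Its six two-letter subwords are the fixed points $x\bar x$ and $y\bar y$, together with the two free orbits
\begin{equation}\label{eq:orbits}
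\{xy,\ \bar y\bar x\}\quad\text{and}\quad\{x\bar y,\ y\bar x\}.
\end{equation}
The group neither preserves nor reverses any ordering of this set, so James's formula cannot be made equivariant.

Words with this action form Rybicki's signed James construction \cite{Rybicki}, a model for $\Omega^\sigma\Sigma^\sigma X$. Hill showed that it splits after suspension by the regular representation $\rho$. For a representation $V$ of dimension $n$, this gave him a James--Hopf map
\[
\Omega^\sigma S^{V+\sigma}\to\Omega^\rho S^{(n+1)\rho},
\]
and he pointed out that the additional loop coordinate makes the fiber hard to analyze \cite[\S4.2]{Hill}. What is missing is the signed form of the EHP sequence, the basic inductive tool for the homotopy groups of spheres. Suspension by a trivial representation causes no trouble, because James's construction is natural. Both kinds of suspension are needed to reach the equivariant stable stems, however.

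Fixed points tell us what to look for. The fixed points of $\Omega^\sigma S^{V+\sigma}$ are $S^{V^{C_2}}\times\Omega S^{n+1}$, and the suspension map includes the first factor. The base of an EHP sequence should therefore have fixed points $\Omega S^{n+1}$ and underlying space $\Omega S^{2n+1}$. The signed loop space $\Omega^\sigma S^{n\rho+\sigma}$ usually has the wrong fixed points, but the ordinary loop space $\Omega S^{n\rho+1}$ has the right ones. To map to it we must get rid of the free orbits \eqref{eq:orbits}. They differ by conjugating one letter, so there is a chance that they cancel. Our main theorem says that they do, coherently and for words of every length. A hat denotes $2$-completion.

\begin{definition}
The representation $V=p+q\sigma$ is \defemph{admissible} if $q\geq1$ and at least one of $p$ and $q$ is odd.
\end{definition}

\begin{theorem}\label{thm:main}
If $V$ is admissible of dimension $n$, then the signed suspension $E$ is part of a fiber sequence of $C_2$-spaces
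\begin{equation}\label{eq:EHP}
\hS^V\xrightarrow{\ E\ }\Omega^\sigma\hS^{V+\sigma}\xrightarrow{\ H\ }\Omega\hS^{n\rho+1}.
\end{equation}
More generally, let $G$ be a finite $2$-group with a homomorphism to $C_2$, let $W$ be a complex representation of $G$, and let $U=V\oplus W$. Then there is a fiber sequence of $G$-spaces
\[
\hS^U\xrightarrow{\ E\ }\Omega^\sigma\hS^{U+\sigma}\xrightarrow{\ H\ }\Omega\hS^{U\otimes\rho+1}.
\]
\end{theorem}

So for every representation $\alpha$ containing a trivial summand, we have a long exact sequence
\[
\cdots\to\pi_\alpha\hS^V\xrightarrow{E}\pi_{\alpha+\sigma}\hS^{V+\sigma}\xrightarrow{H}\pi_{\alpha+1}\hS^{n\rho+1}\xrightarrow{P}\pi_{\alpha-1}\hS^V\to\cdots
\]
with no restriction to a metastable range. The hypothesis on $V$ is essentially the right one.

\begin{theorem}\label{thm:sharp}
Suppose that $V\neq0$ is not admissible. A fiber sequence \eqref{eq:EHP} exists if $V=1$. It does not exist unless $V$ is trivial of dimension $1$, $3$ or $7$.
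\end{theorem}

There are enough admissible representations for the EHP method to close up. Let $V_{2k}=k\rho$ and $V_{2k+1}=k\rho+1$, so that $V_m$ has dimension $m$ and $V_{2m+1}=m\rho+1$.

\begin{corollary}\label{cor:SS}
For every $m\geq1$ there is a fiber sequence of $C_2$-spaces
\[
\hS^{V_m}\to\Omega^{V_{m+1}-V_m}\hS^{V_{m+1}}\to\Omega\hS^{V_{2m+1}}.
\]
For each representation $\alpha$, these assemble into a spectral sequence
\[
E^1_{m,t}=\pi_{t+\alpha+V_m+1}\hS^{V_{2m+1}}\quad(m\geq0)\quad\Longrightarrow\quad\big(\pi^{C_2}_{t+\alpha}\mathbb S\big)^\wedge_2,
\]
with the usual fringe in degrees $t\leq1$. Its truncation to $m<M$ converges to $\pi_{t+\alpha+V_M}\hS^{V_M}$.
\end{corollary}

As in the classical case, the input consists of homotopy groups of the very spheres being computed. A second consequence compares the two kinds of loops.

\begin{corollary}\label{cor:exotic}
For $n\geq1$, there is an equivalence of $C_2$-spaces
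\[
\Omega^\sigma\hS^{n\rho+\sigma}\simeq\Omega\hS^{n\rho+1}
\]
if and only if $n=1$, $3$ or $7$.
\end{corollary}

For $n=1$ this follows from the work of Behrens and Wilson \cite{BW}, who identify both sides with $\Omega^\rho\mathbb{HP}^\infty$. That argument has no analogue for $n=3$ or $7$, where the sphere $S^{2n+1}$ is not a loop space.

Equivariant James splittings and EHP sequences have also been studied by Yigit \cite{Yigit}. The motivic EHP sequence of Wickelgren and Williams \cite{WW} concerns the simplicial circle, which corresponds to the trivial representation. Juran \cite{Juran} has proved the recognition principle that identifies signed loop spaces with algebras over the signed little disks. We know of no earlier identification of the fiber of the signed suspension beyond a range of dimensions or a few small spheres.

We build $H$ by climbing the Goodwillie tower of its target. Taken at face value this is hopeless, since the obstruction groups involve all of the stable stems. We therefore add a complex vector space $W$ to $V$ and ask for naturality in $W$. The idea of using Weiss's calculus \cite{Weiss} to kill obstructions in this way comes from Arone's proof of the Mitchell--Richter splitting \cite{Arone}. Under this naturality, words of length $k$ do not see the layers below the $(k/2)$th. The Segal conjecture and the calculations of Arone and Mahowald \cite{AM} then leave just two obstruction groups, one for words of length four and one for words of length eight. The first obstruction is the count of the orbits \eqref{eq:orbits}. The second is a sum of eight equal terms in $\Z/2$. An appendix records the fixed points of partition complexes that we need.

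\subsection*{Notation and conventions}
We write $\gamma$ for the generator of $C_2$, $\sigma$ for the sign representation, and $\rho=1+\sigma$. Throughout, $V=p+q\sigma$ has dimension $n\geq1$. We write $\bar x=\gamma x$ and $\pi_\alpha Y=[S^\alpha,Y]^{C_2}$. The $C_2$-set $[k]$ is $\{1,\dots,k\}$, with $\gamma$ reversing the order.

If $G$ is a finite $2$-group and $Y$ is a finite $G$-complex, then $\hat Y$ is the $G$-space whose fixed point spaces are the $2$-completions of those of $Y$. The generalized Sullivan conjecture \cite{CarlssonSullivan, Lannes} says that $\hat Y$ is \defemph{cofree}: its fixed points agree with its homotopy fixed points for every subgroup. Representation loop spaces of cofree spaces are cofree, as are homotopy fibers of maps between them. Hence we may construct the maps in our theorems as maps of functors on $BG$, and we may check equivalences on underlying spaces. We do so without further comment.

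\section{Natural maps to the Goodwillie tower}

\subsection{An auxiliary variable}
Let $\cU$ be the topological category of finite dimensional complex inner product spaces and isometric embeddings. A \defemph{family} is a functor from $\cU\times BC_2$ to the $\infty$-category of pointed spaces or of spectra. A \defemph{natural map} is a map of families. The variable in $\cU$ is always called $W$, and a subscript $0$ denotes the value at $W=0$.

\begin{definition}
Let $X=S^{V\oplus W}$, and let $X^{[k]}$ be its smash power indexed by $[k]$. Thus
\[
X^{[k]}=S^{V\otimes\R^{[k]}}\wedge S^{\C^{[k]}\otimes W}.
\]
Let $Z=\Sigma X^{[2]}$. Then $Z_0=S^\zeta$, where $\zeta=V\otimes\rho+1\cong n\rho+1$.

Let $J$ be the space of finite subsets of the line $\sigma$ with labels in $X$, where a point is deleted when its label is the basepoint. The group acts on both positions and labels. Let $J_k$ be the subspace of configurations with at most $k$ points.
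\end{definition}

This is the configuration form of the signed James construction. Placing $k$ points symmetrically about the origin gives $X^{[k]}\simeq J_k/J_{k-1}$. Since $X$ is connected, scanning \cite{Segal} gives an equivalence of families
\[
J\simeq\Omega^\sigma\Sigma^\sigma X
\]
under which $X\simeq J_1\to J$ is the signed suspension.

The variable $W$ is there for the sake of the following lemma. It is the unitary form of Weiss's calculation of the derivatives of a homogeneous functor \cite[Example 5.7]{Weiss}; see also \cite{Taggart}. We write $\map_\cU$ for the spectrum of natural transformations between functors from $\cU$ to spectra.

\begin{lemma}\label{lem:Weiss}
For $A,B\in\cU$, the functor $\map_\cU(\Sigma^\infty S^{A\otimes W},-)$ preserves limits and colimits, and $f\mapsto f\otimes W$ induces an equivalence
\[
\Sigma^\infty\cU(A,B)_+\simeq\map_\cU\big(\Sigma^\infty S^{A\otimes W},\Sigma^\infty S^{B\otimes W}\big).
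\]
In particular, the right side vanishes if $\dim A>\dim B$.
\end{lemma}
\begin{proof}
We recall the argument. Let $\cU_k(U,W)$ be the Thom space of the bundle over $\cU(U,W)$ with fiber $\C^k\otimes i(U)^\perp$ at $i$. Then $\cU_0(U,-)$ corepresents evaluation at $U$, and $\cU_k(0,W)=S^{\C^k\otimes W}$. As in \cite[Proposition 1.2]{Weiss}, there are cofiber sequences
\[
S^{\C^k}\wedge\cU_k(U\oplus\C,-)\to\cU_k(U,-)\to\cU_{k+1}(U,-).
\]
So $F^{(k)}(U)=\map_\cU(\Sigma^\infty\cU_k(U,-),F)$ is a finite limit of values of $F$, which gives the first claim.

For $F=\Sigma^\infty S^{B\otimes W}$, the formula $(f,x,(i,y))\mapsto(1\otimes i)x+(f\otimes1)y$ defines a map
\[
\Sigma^\infty\cU(\C^k,B)_+\wedge S^{B\otimes U}\to F^{(k)}(U).
\]
It is an equivalence for $k=0$. Consider the bundle over $\cU(\C^k,B)$ with fiber $f(\C^k)^\perp$ at $f$. Its sphere bundle is $\cU(\C^{k+1},B)$. The displayed maps carry the cofiber sequence formed by its sphere bundle, base and Thom space, smashed with $S^{B\otimes U}$, to the fiber sequence
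\[
F^{(k+1)}(U)\to F^{(k)}(U)\to\Omega^{\C^k}F^{(k)}(U\oplus\C).
\]
The second claim follows by induction on $k$.
\end{proof}

\subsection{The tower}
For a simply connected pointed space $Y$, the Goodwillie tower of the identity gives a natural equivalence $Y\simeq\lim P_r(Y)$. Here $P_1(Y)=QY$, and there are natural fiber sequences
\[
P_r(Y)\to P_{r-1}(Y)\to\Omega^\infty\Sigma\D_r(Y),\qquad\D_r(Y)=\big(DK_r\wedge Y^{\wedge r}\big)_{h\Sigma_r},
\]
where $DK_r$ is the dual of the partition complex of Appendix~\ref{app} \cite{Goodwillie, Johnson, AM}.

The second stage is explicit. We have $\Sigma\D_2(Y)=\Sigma^\infty D_2Y$, where $D_2Y=(Y\wedge Y)_{h\Sigma_2}$. View $QY$ as the space of finite formal sums of points of $Y$, that is, as configurations in $\R^\infty$ labeled by $Y$. The stable James--Hopf map \cite{CMT} is
\[
j_2\colon QY\to QD_2Y,\qquad\sum_iy_i\mapsto\sum_{\{i,i'\}}y_i\wedge y_{i'}.
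\]
Its fiber is a $2$-excisive functor that agrees with the identity to second order, so its fiber is $P_2(Y)$.

We need one calculation, due to Arone and Mahowald \cite{AM}; see also \cite[\S1.5]{Behrens}. Put
\[
\epsilon_j=2^{j+1}-2j-1,\qquad\text{so that}\qquad\epsilon_0=\epsilon_1=1\text{ and }\epsilon_j\geq3\text{ for }j\geq2.
\]

\begin{theorem}[Arone--Mahowald]\label{thm:AM}
For $d\geq1$, the mod $2$ homology of $\D_r(S^d)$ vanishes unless $r$ is a power of $2$. If $r=2^j$, it vanishes in degrees below $r(d-1)+\epsilon_j$.
\end{theorem}

From now on all spectra, infinite loop spaces and stages of the tower are $2$-completed, and $P_r$ denotes the family $P_r(Z)$. Thus $\hat Z\simeq\lim P_r$, and $P_r\to P_{r-1}$ is an equivalence unless $r$ is a power of $2$.

\subsection{The obstruction groups}
The obstruction to lifting a natural map $J/J_1\to\Omega P_{r-1}$ to $\Omega P_r$ is a natural map $J/J_1\to\Omega^\infty\D_r(Z)$. We study it one cell at a time.

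\begin{definition}
Let $M_{k,r}=\map_\cU\big(\Sigma^\infty X^{[k]},\D_r(Z)\big)$. This is a spectrum with $C_2$-action, and $\pi_0M_{k,r}^{hC_2}$ is the group of homotopy classes of natural maps $X^{[k]}\to\Omega^\infty\D_r(Z)$.
\end{definition}

By Lemma~\ref{lem:Weiss},
\begin{equation}\label{eq:M}
M_{k,r}\simeq\Big(S^{-V\otimes\R^{[k]}}\wedge DK_r\wedge S^{\zeta\otimes\R^r}\wedge\cU\big(\C^{[k]},\C^r\otimes\rho\big)_+\Big)_{h\Sigma_r},
\end{equation}
and evaluation at $W=0$ is induced by collapsing the Stiefel manifold to a point. In particular, $M_{k,r}=0$ for $k>2r$.

The homotopy fixed points are given by the Segal conjecture \cite{CarlssonSegal}, in its form for equivariant classifying spaces \cite{LMM, MSZ}. Let $Y$ be a finite genuine $C_2\times\Sigma_r$-spectrum. Then $Y_{h\Sigma_r}$ underlies the genuine $C_2$-spectrum $(Y\wedge E_{C_2}\Sigma_{r+})/\Sigma_r$, where $E_{C_2}\Sigma_r$ is the universal space for subgroups that meet $\Sigma_r$ trivially. By the cited theorem and induction over the cells of $Y$, the fixed points and homotopy fixed points of this spectrum agree after $2$-completion. Isotropy separation therefore gives a natural cofiber sequence
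\begin{equation}\label{eq:Segal}
(Y_{h\Sigma_r})_{hC_2}\to(Y_{h\Sigma_r})^{hC_2}\to\bigvee_g(\Phi^gY)_{hC(g)}.
\end{equation}
Here $g$ runs over the conjugacy classes of elements of $\Sigma_r$ with $g^2=1$, the group $C(g)$ is the centralizer, and $\Phi^g$ denotes geometric fixed points for the subgroup generated by $(\gamma,g)$.

\begin{lemma}\label{lem:summands}
Let $r$ be even and $Y=DK_r\wedge S^{\zeta\otimes\R^r}$, so that $Y_{h\Sigma_r}=\D_r(Z_0)$. The summand of \eqref{eq:Segal} indexed by $g$ is
\begin{enumerate}
\item $\D_r(S^{n+1})$ if $g=1$;
\item $\Sigma^{-1}\D_{r/2}(Z_0)_{hC_2}$ if $g$ has no fixed points; and
\item contractible otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\Phi^gY=D(K_r^g)\wedge S^{(\zeta\otimes\R^r)^{(\gamma,g)}}$. The first case holds because $\zeta^{C_2}$ has dimension $n+1$. The third follows from Proposition~\ref{prop:partition}. In the second case, put $b=r/2$. By the same proposition, $D(K_r^g)$ is induced from $\Sigma^{-1}DK_b$ along $\langle g\rangle\times\Sigma_b\subset C(g)$. As a representation of this subgroup, the fixed subspace is $\zeta\otimes\R^b$, with $g$ acting as $\gamma$.
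\end{proof}

We write
\[
\phi_r\colon\D_r(Z_0)^{hC_2}\to\Sigma^{-1}\D_{r/2}(Z_0)_{hC_2}
\]
for the projection to the summand in the second case.

\begin{proposition}\label{prop:groups}
Suppose that $q\geq1$ and $r=2^j\geq2$. Then $\pi_0M_{k,r}^{hC_2}=0$ unless $(k,r)$ is $(4,2)$ or $(8,4)$. In these two cases, evaluating at $W=0$, restricting to the fixed sphere $S^{rn}\subset X_0^{[2r]}$, and applying $\phi_r$ gives an isomorphism
\[
\pi_0M_{2r,r}^{hC_2}\cong\pi_{rn}\Sigma^{-1}\D_{r/2}(Z_0)_{hC_2}\cong
\begin{cases}
\Z_2/(1-(-1)^n)&r=2,\\
\Z/2&r=4.
\end{cases}
\]
The target of $\phi_r$ has no homotopy below degree $rn$.
\end{proposition}
\begin{proof}
We may assume that $k\leq2r$. We apply \eqref{eq:Segal} to \eqref{eq:M}.

First consider the Stiefel manifold. Each involution $(\gamma,g)$ of $\C^r\otimes\rho$ has two eigenspaces of dimension $r$. The eigenspaces of $\C^{[k]}$ have dimension at most $r$. So the fixed set $L$ of $(\gamma,g)$ in the Stiefel manifold is a product of two nonempty complex Stiefel manifolds. It is connected and has free homology. The group $C(g)$ acts on $L$ through the connected group $U(r)\times U(r)$, and hence acts trivially on its homology. For any bounded below spectrum $Y'$ with $C(g)$-action, there is therefore a spectral sequence
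\[
H_*\big(Y'_{hC(g)}\big)\otimes H_*(L)\Longrightarrow H_*\big((Y'\wedge L_+)_{hC(g)}\big).
\]
Thus smashing with $L_+$ does not lower the connectivity of the homotopy orbits, and collapsing $L$ is an isomorphism on the bottom homotopy group. The same applies to the whole Stiefel manifold with its action of $\Sigma_r$.

Next let $f=\dim(V\otimes\R^{[k]})^{C_2}$. This is $an$ if $k=2a$, and it is $an+p$ if $k=2a+1$. Since $p<n$, we have $f\leq rn$, with equality only if $k=2r$.

By Theorem~\ref{thm:AM} and Lemma~\ref{lem:summands}, the terms of \eqref{eq:Segal} for $M_{k,r}$ have no homotopy below the following degrees:
\[
\begin{array}{ll}
(M_{k,r})_{hC_2}&(2r-k)n+\epsilon_j,\\[2pt]
\text{the summand with }g=1&rn-f+\epsilon_j,\\[2pt]
\text{the summand with }g\text{ free of fixed points}\qquad&rn-f+\epsilon_{j-1}-1.
\end{array}
\]
The other summands vanish. The first two numbers are positive. The third is positive unless $k=2r$ and $j\leq2$, in which case it is zero. This proves everything except the identification of the last two groups.

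For $r=2$, the group is $\pi_{2n+1}(Z_0)_{hC_2}$, and $\gamma$ acts on $Z_0$ with degree $(-1)^n$. For $r=4$, it is the group of coinvariants of $\pi_{4n+1}\D_2(S^{2n+1})$. This is $\Z/2$, because $\D_2(S^{2n+1})=\Sigma^{2n}\R P^\infty_{2n+1}$.
\end{proof}

\section{The signed Hopf invariant}
In this section $V$ is admissible.

\subsection{The stable invariant}
In an infinite loop space we can form sums indexed by finite sets, naturally in bijections of the indexing set. So a natural map $\theta$ from $J_k/J_{k-1}$ to a family of infinite loop spaces gives a natural map $\sum_S\theta(S)$ on $J/J_{k-1}$, where $S$ runs over the $k$-element subsets of a configuration \cite{CMT}. A nullhomotopy of $\theta$ gives a nullhomotopy of the sum in the same way.

We take loops to be based maps on $\R\cup\{\infty\}$, and we take the suspension coordinate to be $[-\frac12,\frac12]$ modulo its boundary. It will be convenient to spread the two-letter subwords out along the loop coordinate.

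\begin{definition}
Let $e$ be a pair of points in a configuration, at positions $s<s'$ and with labels $x$ and $x'$. Its \defemph{height} is $\eta(e)=|s|+|s'|$. Let $\lambda_e\in\Omega Z$ be the loop with
\[
\lambda_e(t)=(t-\eta(e))\wedge x\wedge x'\qquad\text{for }|t-\eta(e)|\leq\tfrac12,
\]
and which is at the basepoint for all other $t$. The \defemph{stable Hopf invariant} is the natural map
\[
h=\sum_e\lambda_e\colon J/J_1\to\Omega QZ=\Omega P_1.
\]
\end{definition}

This is equivariant, since $\gamma$ preserves heights and $\gamma\lambda_e=\lambda_{\gamma e}$. On $J_2/J_1\simeq X^{[2]}$ it is the standard inclusion into $\Omega Q\Sigma X^{[2]}$.

\subsection{Words of length four}
Two distinct pairs cover three or four points. Grouping the terms of $j_2h$ according to the points they cover gives
\[
j_2h=\sum_{|S|=3,4}\theta(S),\qquad\text{where}\qquad\theta(S)=\sum_{\substack{\{e,e'\}\\e\cup e'=S}}\lambda_e\wedge\lambda_{e'}\in\Omega QD_2Z.
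\]
Here $\lambda_e\wedge\lambda_{e'}$ is the loop $t\mapsto\lambda_e(t)\wedge\lambda_{e'}(t)$. It is \emph{constant} whenever the heights of $e$ and $e'$ differ by at least $1$. For $k=3,4$, the formula for $\theta(S)$ defines a natural map
\[
\theta_k\colon J_k/J_{k-1}\to\Omega QD_2Z=\Omega^\infty\D_2(Z).
\]

\begin{lemma}\label{lem:four}
The natural maps $\theta_3$ and $\theta_4$ are null.
\end{lemma}
\begin{proof}
The class of $\theta_3$ lies in $\pi_0M_{3,2}^{hC_2}$, which vanishes by Proposition~\ref{prop:groups}.

For $\theta_4$ we use the isomorphism of that proposition. Set $W=0$, and put the labels $x,y,\bar y,\bar x$ at the positions $-2,-1,1,2$. There are three ways to split these points into two pairs. The pairs $x\bar x$ and $y\bar y$ have heights $4$ and $2$, so their term is constant. The other two terms are $\lambda_e\wedge\gamma\lambda_e$, where $e$ is $xy$ or $x\bar y$. Each is a map from $\Sigma S^n\wedge S^n$ to the fixed points of
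\[
(Z_0\wedge Z_0\wedge E_{C_2}\Sigma_{2+})/\Sigma_2.
\]
It lands in the summand $(Z_0)_{hC_2}$ indexed by the transposition, where it is the composite of $\lambda_e$ with $Z_0\to(Z_0)_{hC_2}$. The two maps $\lambda_e$ have degrees $1$ and $(-1)^q$. So the class of $\theta_4$ is
\[
1+(-1)^q\in\Z_2/(1-(-1)^n).
\]
This is zero because $q$ or $n$ is odd.
\end{proof}

Choose natural nullhomotopies of $\theta_3$ and $\theta_4$, and write $\nu(S)$ for the resulting path from $\theta(S)$ to the basepoint. A point of $\Omega P_2$ is a point of $\Omega QZ$ together with a path from its image under $j_2$ to the basepoint. We therefore obtain a natural lift of $h$:
\[
\ell=\Big(h,\ \sum_{|S|=3,4}\nu(S)\Big)\colon J/J_1\to\Omega P_2.
\]

\subsection{Words of length eight}
We know nothing about $\nu$ beyond its existence. It turns out that the shape of the formula for $\ell$ is all we need.

\begin{proposition}\label{prop:eight}
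The natural map $\ell$ lifts to $\Omega P_4$.
\end{proposition}
\begin{proof}
Let $o\colon\Omega P_2\simeq\Omega P_3\to\Omega^\infty\D_4(Z)$ be the loops on the $k$-invariant. By Proposition~\ref{prop:groups}, $o\ell$ is null on $J_7/J_1$. So its restriction to $J_8/J_1$ factors through a class
\[
\bar o\in\pi_0M_{8,4}^{hC_2}\cong\Z/2.
\]
Since $M_{k,4}=0$ for $k>8$, it suffices to show that $\bar o=0$. For the rest of the proof we set $W=0$.

\emph{Step 1: detecting $\bar o$.}
The bottom homotopy group of the target of $\phi_4$ is $\Z/2$, in degree $4n$. So for a space $T$ and a map $u\colon T\to(\Omega P_2)^{hC_2}$, the composite $\phi_4\,o\,u$ determines a class
\[
\kappa(u)\in H^{4n}(T;\F_2).
\]
This is natural in $T$. It takes products of loops to sums, since $o$ and $\phi_4$ are loop maps.

Take $T=(S^n)^4$, where $S^n$ is the space underlying $X_0$. Let
\[
(a_1,a_2,a_3,a_4)=(1000,100,10,1).
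\]
Let $\iota\colon T\to J^{C_2}$ put the label $x_i$ at $-a_i$ and the label $\bar x_i$ at $a_i$. The composite of $\iota$ with $J_8\to J_8/J_7$ is the collapse of $T$ onto the fixed sphere $S^{4n}$. By Proposition~\ref{prop:groups}, $\kappa(\ell\iota)$ is $\bar o$ times the generator of $H^{4n}(T;\F_2)$. We must show that $\kappa(\ell\iota)=0$.

\emph{Step 2: factoring $\ell\iota$.}
Say that the points $\pm a_i$ carry the \emph{letter} $i$. The set $b$ of letters of a pair has one or two elements, and the height of the pair depends only on $b$. The ten heights that occur are the sums $a_i+a_j$ with $i\leq j$, and these are distinct integers. So $\lambda_e\wedge\lambda_{e'}$ is constant unless $e$ and $e'$ have the same set of letters. This has two consequences.

First, let $h_b$ be the sum of the $\lambda_e$ over the pairs with set of letters $b$. Then $j_2h_b$ is the sum of the $\theta(S)$ over the subsets $S$ with set of letters $b$. Summing the corresponding $\nu(S)$ lifts $h_b$ to a map
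\[
\ell_b\colon T\to(\Omega P_2)^{hC_2}
\]
that depends on at most two coordinates.

Second, if $S$ has at least three letters, then $\theta(S)$ is constant, so $\nu(S)$ is a point of $\Omega^2QD_2Z$. Such subsets fall into free orbits $O=\{S,\gamma S\}$. The inclusion of the fiber $\Omega^2QD_2Z\to\Omega P_2$ carries $\nu(S)+\nu(\gamma S)$ to a map
\[
t_O\colon T\to(\Omega P_2)^{hC_2}
\]
that depends only on the coordinates named by the letters of $S$.

We claim that, with the factors in a suitable order,
\begin{equation}\label{eq:product}
\ell\iota\simeq\prod_b\ell_b\cdot\prod_Ot_O.
\end{equation}
The loops $h_b$ are supported in intervals with disjoint interiors. The loops supported in a given interval form a subspace whose inclusion into the whole loop space is an equivalence. So we may deform the path in $\ell_b$, relative to its endpoints, until it is supported in the same interval as $h_b$. Likewise we may deform each $\nu(S)+\nu(\gamma S)$ until it is supported in a further interval of its own. These deformations are equivariant, because $C_2$ acts trivially on the loop coordinate. A sum of loops with disjoint supports is their concatenation, and \eqref{eq:product} follows.

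\emph{Step 3: counting.}
Every factor of \eqref{eq:product} that depends on at most three coordinates has $\kappa=0$, since $(S^n)^3$ has dimension less than $4n$. What remains are the $t_O$ for which $S$ has four different letters. There are eight such orbits, with representatives
\[
S=\{-a_1,\ \pm a_2,\ \pm a_3,\ \pm a_4\}.
\]
All eight sets lie in the convex region
\[
\Delta=\big\{s_1<s_2<s_3<s_4\ :\ -s_1\geq|s_2|+|s_3|+|s_4|+1\big\}.
\]
On $\Delta$, the height of a pair containing $s_1$ exceeds that of the complementary pair by at least $1$. So $\theta_4$ is constant for all positions in $\Delta$, and $\nu$ defines a non-equivariant map
\[
\Delta_+\wedge(S^n)^{\wedge4}\to\Omega^2QD_2Z.
\]
As $\Delta$ is contractible, this is a single class $\tau\in\pi_{4n}\Omega^2QD_2Z$.

For each of our eight sets, $\nu(S)$ is therefore the composite of the collapse $T\to S^{4n}$, a homeomorphism of $S^{4n}$, and $\tau$. The homeomorphism permutes the four labels and conjugates some of them, so it has degree $\pm1$. The sum $\nu(S)+\nu(\gamma S)$ is the transfer of $\nu(S)$ to the homotopy fixed points. Hence the eight classes $\kappa(t_O)$ agree up to sign, and their sum in $H^{4n}(T;\F_2)$ is zero.
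\end{proof}

\subsection{The fiber sequence}

\begin{theorem}\label{thm:natural}
The stable Hopf invariant $h$ lifts to a natural map $H\colon J/J_1\to\Omega\hat Z$. This gives a fiber sequence of families
\[
\hat X\xrightarrow{\ E\ }\Omega^\sigma\hS^{V\oplus W\oplus\sigma}\xrightarrow{\ H\ }\Omega\hat Z.
\]
\end{theorem}
\begin{proof}
We have lifted $h$ to $\Omega P_4$. For $r>4$, the spectrum $\map_\cU(\Sigma^\infty J/J_1,\D_r(Z))^{hC_2}$ has a finite filtration with quotients $M_{k,r}^{hC_2}$ for $2\leq k\leq2r$. Its $\pi_0$ vanishes by Theorem~\ref{thm:AM} and Proposition~\ref{prop:groups}. So we can choose successive lifts through the rest of the tower, and these give a natural map to $\lim\Omega P_r\simeq\Omega\hat Z$.

The target is $2$-complete. So $H$ extends over $\hat J\simeq\Omega^\sigma\hS^{V\oplus W\oplus\sigma}$, and it comes with a natural nullhomotopy on $\hat J_1\simeq\hat X$. It remains to check that we have a fiber sequence of underlying spaces for each $W$.

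Let $m=\dim X$. Since $H$ lifts $h$, it is a map $\Omega\hS^{m+1}\to\Omega\hS^{2m+1}$ that is an isomorphism on $H^{2m}(-;\Z_2)$. James's argument \cite{James} applies to any such map. Indeed, $H^*(\Omega S^{2m+1};\Z_2)$ is a divided power algebra on a class of degree $2m$. If $m$ is odd, then $H^*(\Omega S^{m+1};\Z_2)$ is the tensor product of such an algebra with an exterior algebra on a class of degree $m$. If $m$ is even, it is a divided power algebra on a class of degree $m$, and $(2k)!/(2^kk!)$ is odd. In both cases $H$ is an isomorphism on cohomology in degrees divisible by $2m$, and the cohomology of the source is free over that of the target on classes of degrees $0$ and $m$. The Eilenberg--Moore spectral sequence then shows that $\hS^m$ maps to the fiber by a mod $2$ homology isomorphism, and so by an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A complex representation $W$ of $G$ and a homomorphism $G\to C_2$ define a functor $BG\to\cU\times BC_2$. Restrict the fiber sequence of Theorem~\ref{thm:natural} along this functor. The three $G$-spaces in the statement are cofree, so the result is a fiber sequence of $G$-spaces. The case $G=C_2$ and $W=0$ is \eqref{eq:EHP}.
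\end{proof}

\section{Consequences and limits}

\subsection{Hopf invariant one}

\begin{proof}[Proof of Corollary~\ref{cor:exotic}]
Let $n=1$, $3$ or $7$, and let $\mathbb K$ be the real division algebra of dimension $n+1$. With its conjugation, $\mathbb K$ is the representation $1+n\sigma$. The Hopf map
\[
S(\mathbb K\oplus\mathbb K)\to S(\mathbb K\oplus\sigma),\qquad(a,b)\mapsto\big(2a\bar b,\ |a|^2-|b|^2\big),
\]
is equivariant for the action on the source that exchanges $a$ and $b$. It is thus a based $C_2$-map $S^{n\rho+\sigma}\to S^{n\sigma+\sigma}$. The representation $n\sigma$ is admissible, so we can form the composite
\[
\Omega^\sigma\hS^{n\rho+\sigma}\to\Omega^\sigma\hS^{n\sigma+\sigma}\xrightarrow{\ H\ }\Omega\hS^{n\rho+1}.
\]
Its underlying map is a self-map of $\Omega\hS^{2n+1}$. It is an isomorphism on $H^{2n}$, because the Hopf map has Hopf invariant one. The cohomology is a divided power algebra, so the underlying map is an equivalence. Both sides are cofree, so the composite is an equivariant equivalence.

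Conversely, an equivalence gives $\hS^n\times\Omega\hS^{2n+1}\simeq\Omega\hS^{n+1}$ on fixed points. Then $\hS^n$ is an H-space, so $n=1$, $3$ or $7$ \cite{Adams}.
\end{proof}

This supplies the sequence for one inadmissible representation.

\begin{proposition}\label{prop:circle}
There is a fiber sequence \eqref{eq:EHP} for $V=1$.
\end{proposition}
\begin{proof}
Under complex conjugation, the principal bundle $U(1)\to SU(2)\to\C P^1$ is $S^\sigma\to S^{\rho+\sigma}\to S^\rho$. Let $\mathcal G=\Omega^\sigma SU(2)$, a topological group with $C_2$-action. We have $\Omega^\sigma U(1)\simeq\Z$, with trivial action. So $\Omega^\sigma S^\rho$ is the mapping torus of translation by a fixed element of $\mathcal G$. The space $\mathcal G^{C_2}$ of paths in $SU(2)$ from the identity to $SO(2)$ is connected. Hence
\[
\Omega^\sigma S^\rho\simeq S^1\times\mathcal G.
\]
The first component of $E\colon S^1\to S^1\times\mathcal G$ has degree $\pm1$. After a shear, using the group structure of $\mathcal G$, we may therefore assume that the second component is constant. Complete at $2$, and let $H$ be the projection to $\Omega^\sigma\hS^{\rho+\sigma}$ followed by the equivalence of Corollary~\ref{cor:exotic}.
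\end{proof}

\subsection{The EHP spectral sequence}

\begin{proof}[Proof of Corollary~\ref{cor:SS}]
If $m=2k$, we use James's sequence $Y\to\Omega\Sigma Y\to\Omega\Sigma(Y\wedge Y)$ for $Y=S^{k\rho}$. It is equivariant because it is natural, and $\Sigma(Y\wedge Y)=S^{m\rho+1}$. If $m=2k+1\geq3$, then $V_m=(k+1)+k\sigma$ is admissible, and Theorem~\ref{thm:main} applies. The case $m=1$ is Proposition~\ref{prop:circle}.

Put $Y_m=\Omega^{V_m}\hS^{V_m}$. Then $Y_1=\Omega\hS^1$, and for $m\geq1$ we have fiber sequences
\[
Y_m\to Y_{m+1}\to\Omega^{V_m+1}\hS^{V_{2m+1}}.
\]
Their long exact sequences in $\pi_{*+\alpha}$ form an exact couple, which gives the spectral sequence and its truncations. The $V_m$ exhaust a complete universe. By the equivariant suspension theorem, the groups $\pi_{t+\alpha}Y_m$ stabilize to the completed stable stem.
\end{proof}

\begin{remark}
Every sphere $S^V$ with $V^{C_2}\neq0$ can be reached from $S^1$ by suspensions that have EHP sequences. First add the copies of $\sigma$, which is possible because $1+q\sigma$ is admissible for $q\geq1$. Then add the trivial summands.
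\end{remark}

\subsection{The remaining representations}
For inadmissible $V$, the free orbits really do fail to cancel.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
By Proposition~\ref{prop:circle}, we may assume that $n\geq2$. Set $W=0$, and suppose that we have a fiber sequence \eqref{eq:EHP}. By the relative Hurewicz theorem, the underlying map of $H\colon J\to\Omega\hat Z$ is an isomorphism on $H^{2n}(-;\Z_2)$. Either $p$ and $q$ are both even, or $q=0$.

Suppose first that $p$ and $q$ are even. Consider the map $S^n\times S^n\to J^{C_2}$ given by $(x,y)\mapsto xy\bar y\bar x$. Its composite with $H$ factors through the inclusion of fixed points $\Omega\hS^{n+1}\to\Omega\hS^{2n+1}$, which is null. So the generator of $H^{2n}(J;\Z_2)$ pulls back to zero. On the other hand, that generator comes from the fundamental class under $h$, so its pullback is a sum over two-letter subwords. The subwords $x\bar x$ and $y\bar y$ contribute nothing. Each of the four subwords in \eqref{eq:orbits} contributes a map of degree $1$, since $n$ and $q$ are even. The pullback is thus four times a generator, which is a contradiction.

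Now suppose that $q=0$, and let $N=\Sigma^\infty S^{n\rho}$. Summing over the $k$-element subsets of a configuration gives stable maps $h_k\colon J_3\to X^{[k]}$ for $k=1,2,3$. Together they form an equivariant stable splitting. So the stabilization of $H$, restricted to $J_3$, has the form
\[
f_1h_1+f_2h_2+f_3h_3,\qquad f_k\colon\Sigma^\infty X^{[k]}\to N.
\]
The underlying degree of $f_2$ is odd. Since $X^{[3]}=S^{n\rho}\wedge S^n$, we may regard $f_3$ as an element of $\pi_n\mathbb S^{hC_2}$.

The Segal conjecture and the tom Dieck splitting give
\[
N^{hC_2}\simeq\Sigma^\infty S^n\vee\Sigma^\infty\Sigma^n\R P^\infty_n.
\]
Let $c$ be the bottom mod $2$ cohomology class of the second summand. It has degree $2n$. We pull $c$ back along the stabilization of $H$ and the map $S^n\times S^n\to J_3^{C_2}$ given by $(x,y)\mapsto xyx$. The result is zero, because the fixed points $\Omega\hS^{n+1}$ of $\Omega\hat Z$ map to the first summand.

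We can also compute the pullback term by term. The one-letter subwords and the subword $xx$ each depend on only one variable, so they contribute nothing. The free orbit $\{xy,yx\}$ contributes the transfer of a map of odd degree, on which $c$ is nonzero. So $c$ must also be nonzero on the restriction of $f_3$ to the fixed sphere $S^{2n}\subset X^{[3]}$. That value is the image of $f_3$ under
\[
\pi_n\mathbb S^{hC_2}\to\pi_n\Sigma^\infty\R P^\infty_+\to\pi_n\Sigma^\infty\R P^\infty_n\to H_n(\R P^\infty_n;\F_2).
\]
Hence the generator of $H_n(\R P^\infty;\F_2)$ is stably spherical. By Adams's theorem \cite{Adams}, this forces $n=3$ or $7$.
\end{proof}

\begin{remark}
We have not decided whether \eqref{eq:EHP} exists for the trivial representations of dimensions $3$ and $7$. Also, Theorem~\ref{thm:sharp} rules out only the map $H$. For inadmissible $V$, the fiber of $E$ still has the fixed points and the underlying space of $\Omega^2\hS^{n\rho+1}$, and we do not know whether the two are equivalent.
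\end{remark}

\appendix

\section{Involutions of partition complexes}\label{app}
For a finite lattice $L$, let $K(L)$ be its nerve modulo the chains that omit the bottom element or the top element. If $L$ has at least two elements, this is the double suspension of the nerve of its proper part. Let $\Pi_r$ be the lattice of partitions of $\{1,\dots,r\}$, and let $K_r=K(\Pi_r)$. Thus $K_1=S^0$ and $K_2=S^1$.

The following is a special case of results of Arone and Brantner \cite{AB}. We include a short proof.

\begin{proposition}\label{prop:partition}
Let $g\in\Sigma_r$ have order $2$. If $g$ has a fixed point, then $K_r^g$ is contractible. Otherwise $r=2b$, and there is a $C(g)$-equivariant map
\[
K_r^g\to C(g)_+\wedge_{\langle g\rangle\times\Sigma_b}\Sigma K_b
\]
that is an underlying equivalence. Here $g$ and $\Sigma_b$ act trivially on the suspension coordinate, and $g$ acts trivially on $K_b$.
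\end{proposition}
\begin{proof}
The case $r=2$ is clear, so let $r\geq3$. We have $K_r^g=K(L)$, where $L$ is the lattice of $g$-invariant partitions. The partition $\pi$ into $g$-orbits lies in the proper part of $L$ and is fixed by $C(g)$.

An invariant partition $\omega$ is a complement of $\pi$ exactly when no block contains a two-element orbit and $g$ permutes the blocks transitively. So $\omega$ must consist of two blocks exchanged by $g$. There is no such partition if $g$ has a fixed point. Otherwise the complements form an antichain. The group $C(g)$ permutes them transitively, with stabilizer $\langle g\rangle\times\Sigma_b$.

The complementation theorem of Bj\"orner and Walker \cite{BjW} says that the elements of the proper part of $L$ that are not complements of $\pi$ span a contractible complex. Collapsing it gives a $C(g)$-equivariant map and underlying equivalence
\[
K(L)\to\bigvee_\omega K(L_{\leq\omega})\wedge K(L_{\geq\omega}).
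\]
An invariant refinement of $\omega$ is a partition of one of its two blocks, so $L_{\leq\omega}\cong\Pi_b$. The lattice $L_{\geq\omega}$ has two elements, so $K(L_{\geq\omega})=S^1$.
\end{proof}

\end{document}
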